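\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\LM}{LM}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Furstenberg Sets Over Finite Fields\\ via One Projection and One Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\F_q^n$ is $(k,m)$-Furstenberg if every $k$-dimensional subspace has a translate containing at least $m$ of its points. Dhar, Dvir, and Lund proved that such a set has at least $2^{-n}m^{n/k}$ elements. We give a shorter, self-contained proof that uses no entropy, no recursion on $k$, and no Hasse derivatives. It consists of projecting along one extremal subspace and computing the leading monomial of one composite polynomial. The proof also improves the constant to $2^{1-n}$, which is optimal for $k=1$.
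\end{abstract}

\section{Introduction}

Fix a finite field $\F_q$ and integers $1\le k<n$ and $1\le m\le q^k$. We call $S\subseteq\F_q^n$ a \emph{$(k,m)$-Furstenberg set} if every $k$-dimensional linear subspace of $\F_q^n$ has a translate containing at least $m$ points of $S$. The minimum size of such a set is denoted $K(q,n,k,m)$.

The case $k=1$, $m=q$ is the finite field Kakeya problem, solved by Dvir \cite{Dvir}. Using polynomials that vanish to high order, Dvir, Kopparty, Saraf, and Sudan \cite{DKSS} showed that $K(q,n,1,q)\ge(2-1/q)^{-n}q^n$. Bukh and Chao \cite{BC} added vanishing conditions that depend on the lines through each point, and obtained
\begin{equation}\label{eq:BC}
K(q,n,1,q)\ge(2-1/q)^{1-n}q^n.
\end{equation}
In the other direction, there are Kakeya sets of size $2^{1-n}q^n+O_n(q^{n-1})$; see \cite{SS}.

For general $k$ and $m$, Ellenberg and Erman \cite{EE} proved a lower bound of order $m^{n/k}$ by scheme-theoretic methods. Dhar, Dvir, and Lund \cite[Theorem 1]{DDL} then found an elementary proof of
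\begin{equation}\label{eq:DDL}
K(q,n,k,m)\ge 2^{-n}m^{n/k}.
\end{equation}
Better estimates are available when $m$ is a large multiple of $q$; see \cite[Theorem 2]{DDL} and the account of later work in \cite{Lund}.

Our purpose is to give a simpler proof of (\ref{eq:DDL}) for the whole range of parameters. The simpler proof also gains a factor of two.

\begin{theorem}\label{thm:main}
For every prime power $q$ and all integers $1\le k<n$ and $1\le m\le q^k$,
\[K(q,n,k,m)\ge 2^{1-n}m^{n/k}.\]
\end{theorem}

The Kakeya sets mentioned above show that $2^{1-n}$ is the best possible constant depending only on $n$.

The proof in \cite{DDL} has two parts, and we replace each of them. One part passes from lines to $k$-flats. It restates the problem in terms of min-entropy, generalizes it to arbitrary random variables, and composes $k$ projections. We instead take a largest subspace whose translates all contain few points of $S$, and project once.

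The other part is a Kakeya bound for weighted sets. Following \cite{DKSS}, it is proved by restricting the Hasse derivatives of a polynomial $P$ to each line, transferring multiplicities to the top homogeneous part of $P$, and applying the Schwartz--Zippel lemma there. We instead parametrize all the lines by one polynomial map $\Phi$ and apply the Schwartz--Zippel lemma directly to $P\circ\Phi$. The degree of $\Phi$ may be very large. This does no harm, because the lemma depends only on the leading monomial of $P\circ\Phi$, and that monomial is the same wherever the lines are placed.

Several ingredients come from earlier work. Interpolation with multiplicities tending to infinity is from \cite{DKSS}. Weighting a projection by the sizes of its fibers, and making multiplicities proportional to these weights, is from \cite{DDL}. The map $\Phi$ appears in work of Slavov \cite{Slavov}, who studied its image through the Lang--Weil estimate when its degree is bounded. The idea of allowing one variable a larger exponent than the others is from \cite{BC}.

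\paragraph{Organization:} Section~\ref{sec:prelim} proves the one standard lemma that we need. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to a weighted Kakeya bound, which is proved in Section~\ref{sec:weighted}. Section~\ref{sec:small}, which is not needed for Theorem~\ref{thm:main}, replaces $2$ by $2-1/q$.

\section{Preliminaries}\label{sec:prelim}

For $e\in\Z_{\ge0}^r$ write $z^e=z_1^{e_1}\cdots z_r^{e_r}$. We order monomials lexicographically, comparing exponents of $z_1$ first. The \emph{leading monomial} $\LM(G)$ of a nonzero $G\in\F_q[z_1,\dots,z_r]$ is the largest monomial that occurs in it. The leading monomial of a product is the product of the leading monomials.

The \emph{multiplicity} $\mult(G,p)$ of $G$ at $p\in\F_q^r$ is the least degree of a monomial occurring in $G(p+z)$, or $\infty$ if $G=0$. For an integer $\mu\ge0$, the condition $\mult(G,p)\ge\mu$ therefore consists of $\binom{\mu+r-1}{r}$ homogeneous linear equations in the coefficients of $G$. If $\Phi$ is a polynomial map, then $\Phi(p+z)-\Phi(p)$ has no constant terms, so for every polynomial $P$,
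\begin{equation}\label{eq:compose}
\mult(P,\Phi(p))\le\mult(P\circ\Phi,p).
\end{equation}

The next lemma is the Schwartz--Zippel lemma with multiplicities from \cite{DKSS}, stated in terms of the leading monomial (see also Geil and Thomsen \cite{GT}). We include the usual proof.

\begin{lemma}\label{lem:SZ}
Every nonzero $G\in\F_q[z_1,\dots,z_r]$ satisfies
\[\sum_{p\in\F_q^r}\mult(G,p)\le q^{r-1}\deg\LM(G).\]
\end{lemma}

\begin{proof}
For $r=1$ this is the bound on the number of roots of a univariate polynomial. Let $r>1$, write $\LM(G)=z^e$ and $y=(z_2,\dots,z_r)$, and let $H(y)$ be the coefficient of $z_1^{e_1}$ in $G$.

Fix $b\in\F_q^{r-1}$, and pick a monomial $y^c$ of degree $\mult(H,b)$ that occurs in $H(b+y)$. The coefficient of $y^c$ in $G(z_1,b+y)$ is then a nonzero polynomial $u(z_1)$ of degree $e_1$. For each $s\in\F_q$ the monomial $z_1^{\mult(u,s)}y^c$ occurs in $G(s+z_1,b+y)$, so
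\begin{equation}\label{eq:slice}
\mult(G,(s,b))\le\mult(u,s)+\mult(H,b).
\end{equation}
The sum of the right side over $s$ is at most $e_1+q\mult(H,b)$. By induction applied to $H$, the sum of this over $b$ is at most $q^{r-1}e_1+q^{r-1}(e_2+\dots+e_r)$.
\end{proof}

\section{Reduction to a weighted Kakeya bound}\label{sec:reduction}

We deduce Theorem~\ref{thm:main} from one application of the following statement about lines. Versions with weaker constants appear in \cite{EOT} and, for integer $M$ and with constant $(2-1/q)^{-r}$, in \cite{DDL}.

\begin{theorem}\label{thm:weighted}
Let $r\ge2$, let $M>0$ be real, and let $f:\F_q^r\to\Z_{\ge0}$. If in every direction there is a line $\ell$ with $\sum_{x\in\ell}f(x)\ge M$, then
\[\sum_{x\in\F_q^r}f(x)^r\ge 2^{1-r}M^r.\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a $(k,m)$-Furstenberg set and put $t=m^{1/k}$. Call a subspace $W$ \emph{sparse} if each of its translates contains at most $t^{\dim W}$ points of $S$. The zero subspace is sparse. Among the sparse subspaces of dimension less than $k$, choose one, $W$, of largest dimension $j$. Then every $(j+1)$-dimensional subspace has a translate containing at least $t^{j+1}$ points of $S$. This holds by maximality if $j+1<k$, and by the Furstenberg property if $j+1=k$.

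Let $r=n-j\ge2$, let $\pi:\F_q^n\to\F_q^r$ be a linear map with kernel $W$, and put $f(x)=|S\cap\pi^{-1}(x)|\le t^j$. The preimages of the lines in a given direction are exactly the translates of a $(j+1)$-dimensional subspace. Hence Theorem~\ref{thm:weighted} applies with $M=t^{j+1}$, and
\[2^{1-r}t^{(j+1)r}\le\sum_x f(x)^r\le t^{j(r-1)}\sum_x f(x)=t^{j(r-1)}|S|.\]
Therefore $|S|\ge2^{1-r}t^{r+j}\ge2^{1-n}m^{n/k}$.
\end{proof}

\section{Proof of the weighted bound}\label{sec:weighted}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
For each $b\in\F_q^{r-1}$ choose a line $\{(s,\,sb+g(b)):s\in\F_q\}$, in direction $(1,b)$, on which $f$ sums to at least $M$. Every function $\F_q^{r-1}\to\F_q$ is given by a polynomial, so we may represent the coordinates of $g$ by $g_2,\dots,g_r\in\F_q[z_2,\dots,z_r]$. Define
\[\Phi(z)=(z_1,\ z_1z_2+g_2,\ \dots,\ z_1z_r+g_r).\]
For fixed $b$, the points $\Phi(s,b)$ run through the line chosen for $b$. Thus
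\begin{equation}\label{eq:mass}
\sum_{p\in\F_q^r}f(\Phi(p))\ge Mq^{r-1}.
\end{equation}

No $g_i$ involves $z_1$, so the coordinates of $\Phi$ have leading monomials $z_1,z_1z_2,\dots,z_1z_r$. Consequently, for every monomial $x^a=x_1^{a_1}\cdots x_r^{a_r}$,
\begin{equation}\label{eq:LM}
\LM(x^a\circ\Phi)=z_1^{a_1+\dots+a_r}z_2^{a_2}\cdots z_r^{a_r}.
\end{equation}
This monomial determines $a$, and its degree is $w(a)=a_1+2(a_2+\dots+a_r)$.

Fix a positive integer $N$ and let $A=\{a\in\Z_{\ge0}^r:w(a)<NM\}$. Let $P$ be any nonzero linear combination of the monomials $x^a$ with $a\in A$. The monomials (\ref{eq:LM}) arising from the terms of $P$ are distinct, so the largest of them cannot cancel. Hence $P\circ\Phi\ne0$ and $\deg\LM(P\circ\Phi)<NM$. By (\ref{eq:compose}), Lemma~\ref{lem:SZ}, and (\ref{eq:mass}),
\[\sum_p\mult(P,\Phi(p))\le\sum_p\mult(P\circ\Phi,p)<NMq^{r-1}\le\sum_pNf(\Phi(p)).\]

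So no such $P$ satisfies $\mult(P,x)\ge Nf(x)$ for all $x\in\F_q^r$. These conditions form a homogeneous linear system in $|A|$ unknowns with no nonzero solution, so there are at least $|A|$ equations. This gives the middle inequality in
\[\frac{(NM)^r}{2^{r-1}\,r!}\le|A|\le\sum_x\binom{Nf(x)+r-1}{r}\le\sum_x\frac{(Nf(x)+r)^r}{r!}.\]
The first inequality holds because its left side is the volume of the simplex $\{v\in\mathbb{R}_{\ge0}^r:w(v)<NM\}$, which is covered by the cubes $a+[0,1)^r$ with $a\in A$. Multiplying by $r!/N^r$ and letting $N\to\infty$ proves the theorem.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Better constants for small fields}\label{sec:small}

A small adjustment gives $K(q,n,k,m)\ge\lambda^{1-n}m^{n/k}$ with $\lambda=2-1/q$, which extends (\ref{eq:BC}) to all $k$ and $m$. By the argument of Section~\ref{sec:reduction}, it suffices to prove Theorem~\ref{thm:weighted} with $\lambda$ in place of $2$. Define $A$ using $w(a)=a_1+\lambda(a_2+\dots+a_r)$. The final count in Section~\ref{sec:weighted} then gives the constant $\lambda^{1-r}$, provided that no nonzero $P$ with exponents in $A$ has $\mult(P,x)\ge Nf(x)$ for all $x$.

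Suppose that such a $P$ exists. Let $Q>\deg P$ be a power of $q$, and replace each $g_i$ by $g_i^Q$ in the definition of $\Phi$. This changes neither the values of $\Phi$ on $\F_q^r$ nor (\ref{eq:LM}). The leading monomial of $G=P\circ\Phi$ is given by (\ref{eq:LM}) for some $a\in A$ with $a_1+\dots+a_r=\deg P$. Fix $b$, and take $H$, $y^c$, and $u$ as in the proof of Lemma~\ref{lem:SZ}. Here $H(y)$ is the top homogeneous part of $P$ evaluated at $(1,y)$, so $\deg y^c\le\deg H<Q$.

Every nonconstant term of $g_i(b+y)^Q$ has degree at least $Q$. Hence $u$ is also the coefficient of $y^c$ in $P\bigl(\Phi(0,b)+z_1(1,b+y)\bigr)$, and it follows that $\mult(u,0)\ge Nf(\Phi(0,b))$. Using this for $s=0$, and (\ref{eq:compose}) and (\ref{eq:slice}) for $s\ne0$, we get
\[NM\le\sum_sNf(\Phi(s,b))\le(a_1+\dots+a_r)+(q-1)\mult(H,b).\]
By Lemma~\ref{lem:SZ}, some $b$ has $\mult(H,b)\le(a_2+\dots+a_r)/q$. Then $NM\le w(a)$, contradicting $a\in A$.

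\begin{thebibliography}{10}

\bibitem{BC}
B.~Bukh and T.-W.~Chao, \emph{Sharp density bounds on the finite field Kakeya problem}, Discrete Analysis 2021:26.

\bibitem{DDL}
M.~Dhar, Z.~Dvir, and B.~Lund, \emph{Simple proofs for Furstenberg sets over finite fields}, Discrete Analysis 2021:22.

\bibitem{Dvir}
Z.~Dvir, \emph{On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc. \textbf{22} (2009), 1093--1097.

\bibitem{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf, and M.~Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{EE}
J.~S.~Ellenberg and D.~Erman, \emph{Furstenberg sets and Furstenberg schemes over finite fields}, Algebra Number Theory \textbf{10} (2016), 1415--1436.

\bibitem{EOT}
J.~S.~Ellenberg, R.~Oberlin, and T.~Tao, \emph{The Kakeya set and maximal conjectures for algebraic varieties over finite fields}, Mathematika \textbf{56} (2010), 1--25.

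\bibitem{GT}
O.~Geil and C.~Thomsen, \emph{Weighted Reed--Muller codes revisited}, Des. Codes Cryptogr. \textbf{66} (2013), 195--220.

\bibitem{Lund}
B.~Lund, \emph{Two-sided linear hashing and quadratic density bounds for smooth lattice coverings}, arXiv:2609.20351 (2026).

\bibitem{SS}
S.~Saraf and M.~Sudan, \emph{An improved lower bound on the size of Kakeya sets over finite fields}, Anal. PDE \textbf{1} (2008), 375--379.

\bibitem{Slavov}
K.~Slavov, \emph{An algebraic geometry version of the Kakeya problem}, arXiv:1410.3701 (2014).

\end{thebibliography}

\end{document}
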